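\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Z}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Isotropic nonlocal total variation]{Smoothness of minimizers for the isotropic nonlocal total variation and related energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that bounded minimizers of the isotropic nonlocal $p$-energy with the fractional kernel of order $2s$ gain $2s$ derivatives over the forcing term, outside a closed set of Hausdorff dimension less than $n-2$. This holds for every $p\ge1$, and so includes the nonlocal total variation of Gilboa and Osher. In the plane the singular set is empty, and minimizers are smooth wherever the data are.
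\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview and main results}
This paper concerns minimizers $u:\Omega\to\R^N$ of the energy
\begin{equation}\label{energy}
E(u)=\frac1p\int_\Omega g_u^p\,dx,\qquad g_u(x)=\Big(\int_\Omega|u(x)-u(y)|^2k(x,y)\,dy\Big)^{1/2},
\end{equation}
where $\Omega\subset\R^n$ is open, $n,N\ge1$ and $1\le p<\infty$. For some $s\in(0,1)$ and $\lambda\ge1$, the kernel satisfies
\begin{equation}\label{kernel}
k(x,y)=\frac{A(x,y)}{|x-y|^{n+2s}},\qquad \lambda^{-1}\le A(x,y)=A(y,x)\le\lambda,
\end{equation}
with $A$ uniformly continuous on $\Omega\times\Omega$.

For $p=1$, \eqref{energy} is the isotropic nonlocal total variation of Gilboa and Osher \cite{GO}, here with a kernel of fractional order. It is a standard nonlocal replacement for the total variation in the denoising model of \cite{ROF}. For $p>\max\{1,\frac{2n}{n+2s}\}$, $\Omega=\R^n$ and $A\equiv1$, it is the natural energy on the Bessel potential space $H^{s,p}$, by a theorem of Stein \cite{St}.

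The known regularity theory for nonlocal energies deals mainly with double integrals. For the Gagliardo energy, H\"older continuity was proved by Di Castro, Kuusi and Palatucci \cite{DKP} and by Cozzi \cite{Co}, and explicit exponents by Brasco, Lindgren and Schikorra \cite{BLS}. For linear growth and a continuous coefficient, Nowak \cite{No} reached every exponent below $\min\{2s,1\}$; the parabolic result is due to Byun, Kim and Kim \cite{BKK}. For nonlinear systems of order $2s>1$, De Filippis, Mingione and Nowak \cite{DMN} obtained $C^{1,\alpha}$ regularity outside a set of dimension less than $n-2$. The $p$-energy of the Riesz fractional gradient was treated in \cite{SSS}.

We turn to energies that grow like the total variation. Caselles, Chambolle and Novaga \cite{CCN} showed that total variation denoising preserves H\"older continuity, and Chambolle and {\L}asica \cite{CL} showed that many regularizers create no new jumps. Novaga and Onoue \cite{NO} studied the anisotropic fractional total variation, that is, the $W^{s,1}$ seminorm. They proved that in the plane it preserves $C^\beta$ regularity for $\beta\in(1-s,1]$. Recently Diening, Gmeineder, Kassmann and Schleef \cite{DGKS} proved smoothness for $\mu$-elliptic double integrals of this growth with $1<\mu<2$.

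None of these results covers \eqref{energy} when $p\neq2$, and we have not found a regularity theorem for it in the literature. The energy is not a double integral, we know of no comparison principle for it, and for $p=1$ it is not uniformly convex. Our aim is to solve the interior regularity problem for bounded minimizers in the plane, with the optimal exponent, and to prove partial regularity in higher dimensions.

\begin{defn}
Let $U\subset\Omega$ be open and $f\in L^\infty(U;\R^N)$. A function $u\in L^\infty(\Omega;\R^N)$ with $E(u)<\infty$ is a \emph{minimizer in $U$ with force $f$} if
\[E(u)\le E(u+\varphi)-\int_Uf\cdot\varphi\,dx\]
for every bounded measurable $\varphi$ with compact support in $U$.
\end{defn}

\begin{thm}[Singular set]\label{thm1}
Let $u$ be a minimizer in $U$ with force $f$. There is a relatively closed set $\Sigma\subset U$ such that $u\in C^{\alpha}_{\loc}(U\setminus\Sigma)$ for every $\alpha<\min\{2s,1\}$, and
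\begin{enumerate}
\item $\Sigma=\emptyset$ if $n\le2$;
\item $\dim_{\mathcal H}\Sigma\le n-2-\kappa$ if $n\ge3$, where $\kappa=\kappa(n,N,s,p,\lambda)\in(0,1)$;
\item $\Sigma=\emptyset$ in every dimension if $|p-2|\le\eps_0$, where $\eps_0=\eps_0(n,N,s,\lambda)>0$.
\end{enumerate}
\end{thm}

We write $\Z^\beta=B^\beta_{\infty,\infty}$ for the H\"older--Zygmund space. It is the usual H\"older space when $\beta>0$ is not an integer.

\begin{thm}[Higher regularity]\label{thm2}
Assume in addition that $A\equiv1$. Then $u\in\Z^{2s}_{\loc}(U\setminus\Sigma)$. If $V\subset U\setminus\Sigma$ is open and $f\in\Z^\vartheta_{\loc}(V)$ with $\vartheta>0$, then $u\in\Z^{2s+\vartheta}_{\loc}(V)$. In particular, $f\in C^\infty(V)$ implies $u\in C^\infty(V)$.
\end{thm}

\begin{cor}[Planar denoising]\label{cor}
Let $\Omega\subset\R^2$ be bounded and open, $A\equiv1$, $p\ge1$, $\mu>0$ and $u_0\in L^\infty(\Omega;\R^N)$. The unique minimizer of
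\[E(v)+\frac\mu2\int_\Omega|v-u_0|^2\,dx,\qquad v\in L^2(\Omega;\R^N),\]
belongs to $\Z^{2s}_{\loc}(\Omega)$. It is locally of class $\Z^{2s+\vartheta}$ in every open set where $u_0$ is locally of class $\Z^\vartheta$.
\end{cor}

\begin{rmk}\label{rmk1}
The characteristic function of a half-plane locally minimizes both the total variation and the $W^{s,1}$ seminorm \cite{CRS}. The isotropic energy behaves differently even for $p=1$: it preserves no edge. We check in Section~\ref{sec6} that, for a nonconstant minimizer, the exponent $2s$ cannot be improved near an essential discontinuity of $u_0$. We also check that there is no staircasing: such a minimizer can be constant on a ball only if $u_0$ is real analytic there.
\end{rmk}

\begin{rmk}
For $n\ge3$ and $p$ far from $2$ we do not know whether $\Sigma$ can be nonempty. Our constants are not uniform as $s\to1$, and bounded kernels are not covered.
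\end{rmk}

\subsection{Plan of the paper}
A nonconstant minimizer has $g_u>0$ everywhere and solves a linear equation with weight $g_u^{p-2}$. The weight becomes H\"older continuous as soon as $u$ is H\"older continuous with an exponent above $s$. The main task is therefore to pass the exponent $s$.

Section~\ref{section2} introduces a quantity $G(r)$ that measures the contribution to $g_u$ of jumps longer than $r$. In Section~\ref{sec3} we show that $G(r)$ controls the oscillation and the energy on $B_r$. We use De Giorgi's method in the nonlocal form of \cite{DKP,Co}, with truncations of $|u|$ as for systems (compare \cite{BDNS}). In Section~\ref{sec4} we prove that $u$ is regular if its oscillation is small compared with $r^sG(r)$. This follows the approximation scheme of \cite{CS,No,BKK}, with a Liouville theorem in the limit as in \cite{Se}. In Section~\ref{sec5} we compare $u$ with its localized translates, a device from \cite{Sa,SV,CL}. We show that every singular point costs a definite amount of convexity, and counting these points gives Theorem~\ref{thm1}. Section~\ref{sec6} contains the remaining proofs.

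\section{Preliminaries and notation}\label{section2}
From now on $u$ is a minimizer in $U$ with force $f$. We may assume that $u$ is not constant a.e.\ in $\Omega$. We write
\[g=g_u,\qquad a=g^{p-2},\qquad \D v=\D v(x,y)=v(x)-v(y),\]
and $\varpi$ denotes a modulus of continuity of $A$.

Fix a compact set $K\subset U$ and $R_0\in(0,1]$ with $B_{2R_0}(x_0)\Subset U$ for all $x_0\in K$. A constant $c\ge1$ is \emph{universal} if it depends only on $n,N,s,\lambda$, on $p_0=\max\{3,\lceil p\rceil\}$, and on the exponent $\alpha$ when one is present. Constants $c_*$ and the radii $R_1,R_2,\dots$ may depend on the whole problem and on $K$, but not on $x_0\in K$ or on the scale $r$.

For $B_r=B_r(x_0)$ let $\bar u_r=\fint_{B_r}u$, and set
\begin{gather*}
\omega(r)=\operatorname*{ess\,sup}_{x,y\in B_r}|u(x)-u(y)|,\qquad e(r)=r^{-s}\Big(\fint_{B_r}|u-\bar u_r|^2\Big)^{1/2},\\
G(r)=\min_{\xi\in\R^N}\Big(\int_\Omega\frac{|u(y)-\xi|^2}{\max\{r,|y-x_0|\}^{n+2s}}\,dy\Big)^{1/2}.
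\end{gather*}
We write $G(x_0,r)$ and so on when the center matters.

\begin{lem}\label{lemG}
Let $x_0\in K$ and $0<r\le\rho\le R_0$.
\begin{enumerate}
\item[(a)] $G$ is nonincreasing, $G(r)\le cG(2r)$ and $G(r)\ge1/c_*$. If $|x_1-x_0|\le r$, then $G(x_1,r)$ and $G(x_0,r)$ are universally comparable.
\item[(b)] For a.e.\ $x\in B_r$ we have $G(r)\le cg(x)$, $|u(x)-\bar u_r|\le cr^sg(x)$ and
\[\int_{\Omega\setminus B_{2r}}|\D u|^2k\,dy\le c\big(G(r)+r^{-s}\omega(r)\big)^2.\]
\item[(c)] $|\bar u_\rho-\bar u_r|\le c\rho^sG(r)$ and $\sum_{i\ge0,\,2^ir\le R_0}e(2^ir)^2\le cG(r)^2$.
\item[(d)] If $\alpha>s$ and $\omega(t)\le Ht^\alpha$ for $r\le t\le\rho$, then $G(r)\le cG(\rho)+cH\rho^{\alpha-s}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows by comparing the weights; $G$ is positive because $u$ is not constant. For $x\in B_r$ we have $|x-y|\le2\max\{r,|y-x_0|\}$. Taking $\xi=u(x)$ gives the first bound in (b), and Jensen's inequality gives the second.

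Let $\xi_r$ attain the minimum in $G(r)$. Then $\fint_{B_t}|u-\xi_r|^2\le ct^{2s}G(r)^2$ for $r\le t\le R_0$. This gives the first bound in (c). It also gives $|u(x)-\xi_r|\le\omega(r)+cr^sG(r)$ on $B_r$, and hence the last bound in (b). The second bound in (c) follows from
\[\sum_{i\ge0}(2^ir)^{-n-2s}1_{B_{2^ir}}(y)\le c\max\{r,|y-x_0|\}^{-n-2s}.\]
For (d) take $\xi=\bar u_r$. Use $|u(y)-\bar u_r|\le H\max\{r,|y-x_0|\}^\alpha$ in $B_\rho$, and use $|\bar u_r-\xi_\rho|\le H\rho^\alpha+c\rho^sG(\rho)$ outside $B_\rho$.
\end{proof}

\begin{lem}[Euler--Lagrange equation]\label{lemEL}
We have
\begin{equation}\label{integrable}
\int_\Omega(1+a)(1+|x-x_0|)^{-n-2s}\,dx\le c_*.
\end{equation}
Let $\varphi=\eta Z(u)$, where $\eta$ is Lipschitz with compact support in $U$ and $Z:\R^N\to\R^N$ is locally Lipschitz. Then
\begin{equation}\label{EL}
\int_\Omega\int_\Omega a(x)\,\D u\cdot\D\varphi\;k\,dy\,dx=\int_Uf\cdot\varphi\,dx .
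\end{equation}
\end{lem}
\begin{proof}
Since $|x-y|\le2\max\{1,|x-x_0|\}\max\{1,|y-x_0|\}$, we have $(1+|x-x_0|)^{-n-2s}\le c_*g(x)^2$ a.e.\ in $\Omega$. As $ag^2=g^p$ is integrable, \eqref{integrable} follows. The same bound gives $g_\eta\le Cg$, and so $g_\varphi\le Cg$, with $C$ depending on $\varphi$. Because $0<g<\infty$ a.e., the function $t\mapsto g_{u+t\varphi}^p$ is differentiable at $0$, also when $p=1$. Its difference quotients are bounded by $Cg^p$. Dominated convergence gives \eqref{EL}.
\end{proof}

We often rescale. Given $x_0\in K$, $r\le R_0$, $b>0$ and $m\ge G(r)$, the \emph{$(b,m)$-rescaling} is
\[v(x)=\frac{u(x_0+rx)-\bar u_r}{b\,r^s},\qquad \tilde a(x)=\Big(\frac{g(x_0+rx)}{m}\Big)^{p-2},\qquad F(x)=\frac{r^sf(x_0+rx)}{b\,m^{p-2}} .\]
These satisfy \eqref{EL} in the rescaled domain, with coefficient $A(x_0+rx,x_0+ry)$. We keep the letters $\Omega$ and $k$ for the rescaled domain and kernel. Quantities formed from $v$ with center $0$ carry the subscript $v$. Thus
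\[g_v=g(x_0+r\,\cdot)/b,\qquad G_v(t)=G(rt)/b,\qquad \omega_v(t)=\omega(rt)/(br^s),\]
and $|v|\le\omega_v(t)$ in $B_t$ for $t\ge1$. Since $p\ge1$ and $m\ge1/c_*$, we have $1+m^{2-p}\le c_*m$. So \eqref{integrable} gives, for each $R\le R_0$,
\begin{equation}\label{outer}
\|F\|_\infty+\|v\|_{L^\infty(\Omega)}\int_{\Omega\setminus B_{R/(2r)}}\frac{1+\tilde a}{|x|^{n+2s}}\,dx\le c_*(R)\,\frac{r^sm}{b}.
\end{equation}
The remaining part of a tail integral is always estimated by summing over the annuli $B_t\setminus B_{t/2}$ with dyadic $t\le R/r$.

We use the following Liouville theorem of Fall \cite{Fa}: if $\int_{\R^n}|v|(1+|x|)^{-n-2s}dx<\infty$ and $(-\Delta)^sv=0$ in $\R^n$ in the sense of distributions, then $v$ is affine.

\section{Local boundedness and a scale invariant oscillation estimate}\label{sec3}
The first two lemmas are linear. Let $\ell\ge1$, let $B_{4\ell}\subset\Omega$ be centered at $0$, and let $v$ be bounded. Suppose that $v$ solves \eqref{EL} with a positive weight $\tilde a$ and right-hand side $F$, for all $\varphi=\eta Z(v)$ supported in $B_{2\ell}$, and that $\int\tilde ag_v^2<\infty$. Put
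\[h_t(x)=\Big(\int_{B_t}|\D v|^2k\,dy\Big)^{1/2}.\]
For a set $S\subset\Omega$ and $L\ge1$ we consider the condition
\begin{equation}\label{H}
\|v\|_{L^\infty(B_{4\ell})}+\|F\|_{L^\infty(B_{2\ell})}+\int_S\frac{(1+\tilde a)|v|}{(1+|x|)^{n+2s}}\,dx\le L.
\end{equation}

\begin{lem}[Caccioppoli inequality]\label{cacc}
Let $T:[0,\infty)\to[0,1]$ be nondecreasing and Lipschitz, and let \eqref{H} hold for $S=\{T(|v|)>0\}$. Then for $\ell\le\rho<\sigma\le2\ell$,
\[\int_{B_\rho}T(|v|)\,\tilde a\,h_{4\ell}^2\le\frac{C\|v\|_{L^\infty(B_{4\ell})}}{(\sigma-\rho)^{n+2}}\int_{S\cap B_\sigma}(1+\tilde a),\qquad C=C(n,s,\lambda,\ell,L).\]
\end{lem}
\begin{proof}
Let $M=\|v\|_{L^\infty(B_{4\ell})}$. Take a cutoff $\eta$ equal to $1$ on $B_\rho$, supported in $B_{(\rho+\sigma)/2}$, with $|\nabla\eta|\le4/(\sigma-\rho)$. We test with $\varphi=\beta v$, where $\beta=\eta^2T(|v|)$. Write $T_x=T(|v(x)|)$. Then
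\[2\,\D v\cdot\D\varphi=(\beta(x)+\beta(y))|\D v|^2+(\beta(x)-\beta(y))\big(|v(x)|^2-|v(y)|^2\big).\]
Let $x,y\in B_\sigma$ and, by symmetry, $|v(x)|\ge|v(y)|$. Then $\beta(x)-\beta(y)\ge(\eta(x)^2-\eta(y)^2)T_y$ and $0\le|v(x)|^2-|v(y)|^2\le2M|\D v|$. Young's inequality gives
\[\D v\cdot\D\varphi\ge\tfrac14(\beta(x)+\beta(y))|\D v|^2-2M^2\min\{T_x,T_y\}|\D\eta|^2.\]
If $x\in B_\sigma$ and $y\notin B_\sigma$, then
\[\D v\cdot\D\varphi=\beta(x)v(x)\cdot\D v\ge-M\beta(x)|v(y)|1_S(y),\]
because $|v(y)|<|v(x)|$ whenever $x\in S$ and $y\notin S$. Counting both orders, these pairs carry the weight $\tilde a(x)+\tilde a(y)$. Moreover $k\le C(\sigma-\rho)^{-n-2s}(1+|y|)^{-n-2s}$ when $\beta(x)\ne0$. Finally $\int F\cdot\varphi\le LM|S\cap B_\sigma|$. Together with \eqref{H}, this proves the inequality with $h_\sigma$ in place of $h_{4\ell}$. It remains to note that $h_{4\ell}^2\le h_\sigma^2+CM^2(\sigma-\rho)^{-2s}$ on $B_\rho$.
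\end{proof}

\begin{lem}[De Giorgi lemma]\label{DG}
Let $\delta\in(0,1)$ and let \eqref{H} hold for $S=\{|v|>\delta\}$. Assume that
\begin{equation}\label{structure}
\tilde a\,(1+h_{4\ell})\ge1/L\qquad\text{a.e.\ in }S\cap B_{2\ell}.
\end{equation}
There is $\nu=\nu(n,s,\lambda,\ell,L,\delta)>0$ such that $|S\cap B_{2\ell}|\le\nu$ implies $|v|\le2\delta$ a.e.\ in $B_\ell$.
\end{lem}
\begin{proof}
Let $h=h_{4\ell}$, $\delta_j=(2-2^{-j})\delta$ and $\rho_j=(1+2^{-j})\ell$. Put
\[S_j=B_{\rho_j}\cap\{|v|>\delta_j\},\qquad Y_j=\int_{S_j}(1+\tilde a).\]
By \eqref{H}, $Y_0\le C$. We may assume that $0<|S_j|\le\nu$ for all $j$. If $\nu$ is small, then for $x\in S_{j+1}$ there is $t\le C|S_j|^{1/n}$ with $|B_t(x)\cap B_{\rho_j}|=2|S_j|$. Hence
\[h(x)^2\ge(\delta_{j+1}-\delta_j)^2\int_{B_{\rho_j}\setminus S_j}k(x,y)\,dy\ge C^{-1}4^{-j}|S_j|^{-2s/n}.\]
With \eqref{structure}, this gives on $S_{j+1}$
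\[1+\tilde a\le(1+L)\tilde a+L\tilde ah\le C4^j|S_j|^{s/n}\,\tilde ah^2 .\]
Apply Lemma~\ref{cacc} with radii $\rho_{j+1}<\rho_j$, and with $T$ equal to $0$ on $[0,\delta_j]$, equal to $1$ on $[\delta_{j+1},\infty)$ and affine in between. We get $Y_{j+1}\le C^{j+1}|S_j|^{s/n}Y_j$. Thus $Y_1\le C\nu^{s/n}$ and $Y_{j+1}\le C^{j+1}Y_j^{1+s/n}$. For small $\nu$ this implies $Y_j\to0$.
\end{proof}

We return to the minimizer. The difficulty in the next result is that, for $p$ close to $1$, the weight can be very large far away from $B_r$.

\begin{prop}\label{osc}
There are a universal $c_1$ and a radius $R_1\le R_0$ such that, for $x_0\in K$ and $r\le R_1$,
\begin{equation}\label{oscest}
\omega(r)\le c_1r^sG(r),\qquad\fint_{B_r}g^p\le cG(r)^p,\qquad\fint_{B_r}a\le cG(r)^{p-2}.
\end{equation}
\end{prop}
\begin{proof}
Let $W(\rho)=\omega(\rho)$ if $p\le2$, and $W(\rho)=\omega(\rho)+\rho^s(\fint_{B_\rho}g^p)^{1/p}$ if $p>2$. Put $\gamma=s/(2p_0)$, $C_0=2^{n+2}$ and
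\[\Theta(r)=\sup_{r\le\rho\le R_0}\rho^{-s-\gamma}W(\rho),\qquad M(r)=\frac{r^\gamma\Theta(r)}{G(r)}.\]
For $\rho\in[r/2,r]$ we have
\begin{equation}\label{doubling}
\rho^{-s-\gamma}W(\rho)\le C_0r^{-s-\gamma}W(r),\qquad\text{and hence}\qquad M(\rho)\le C_0M(r).
\end{equation}

\step{Step 1: Decay when $M$ is large.} We claim that there is a universal $M_0\ge1$, and for each $R\le R_0$ a radius $r_*(R)\le R/32$, with the following property. If $r\le r_*(R)$, $M(r)\ge M_0$ and $M(\rho)\le2C_0M(r)$ for $\rho\in[r,R]$, then $\Theta(r/2)=\Theta(r)$.

Write $M=M(r)$ and rescale with $b=m=r^\gamma\Theta(r)$. Then $\tilde a=g_v^{p-2}$, $G_v(1)=1/M$, and $W_v(t)\le t^{s+\gamma}$ for $1\le t\le R/r$. Choose $r_*(R)$ so that the right side of \eqref{outer} is at most $1$. Let $\delta\in(0,1)$ and $S=\{|v|>\delta\}$. We verify \eqref{H} and \eqref{structure} for $\ell=4$, with $L$ depending on $\delta$ but not on $M$.

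Suppose first that $p\ge2$. H\"older's inequality gives $\fint_{B_t}\tilde a\le t^{\gamma(p-2)}$, so $\fint_{B_t}(1+\tilde a)|v|\le2t^{3s/2}$. Hence \eqref{H} holds with a universal $L$, even with $\Omega$ in place of $S$. Since $v$ has mean zero on $B_1$, we have $|v|\le cg_v$ on $B_8$. Thus $\tilde a\ge(\delta/c)^{p-2}$ on $S\cap B_8$, which gives \eqref{structure}.

Suppose next that $p<2$. Lemma~\ref{lemG}(b) gives $g_v\le h_{16}+c$ on $B_8$. As $p\ge1$, \eqref{structure} follows. By Lemma~\ref{lemG}(b) and (c), there is a universal $c_2$ such that
\[|v|\le c_2t^sg_v+c_2t^s/M\qquad\text{on }B_t .\]
If $c_2t^s\le\delta M/2$, then $|v|\le2c_2t^sg_v$ on $S\cap B_t$. On that set we get
\[\tilde a|v|\le c|v|^{p-1}t^{s(2-p)}\le ct^{s+\gamma(p-1)}.\]
For the remaining $t\le R/r$ we use $\omega_v(t)\le t^sM(rt)G_v(t)\le2C_0Mt^sG_v(t)$. It gives $|v|\le cMt^sg_v$ on $B_t$, and so $\tilde a|v|\le cM^{2-p}t^{s+\gamma(p-1)}$. These scales contribute to the tail at most
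\[cM^{2-p}\sum_{t\text{ dyadic},\ t^s>\delta M/(2c_2)}t^{-s+\gamma(p-1)}\le C(\delta)M^{(p-1)(\gamma/s-1)}\le C(\delta).\]
So \eqref{H} holds in this case as well.

By Lemma~\ref{lemG}(c), $|S\cap B_8|\le c(\delta M)^{-2}$. If $M_0$ is large in terms of $\delta$, Lemma~\ref{DG} yields $|v|\le2\delta$ in $B_4$. For $p\le2$ this gives $W_v(1)\le4\delta$. For $p>2$, Lemma~\ref{cacc} with $T\equiv1$ and $\ell=1$ gives
\[\int_{B_1}h_4^p\le\int_{B_1}\tilde ah_4^2\le c\delta .\]
Also $g_v\le h_4+c(M^{-1}+\delta)$ on $B_1$, by Lemma~\ref{lemG}(b). In all cases $W_v(1)\le c(\delta^{1/p_0}+M^{-1})$. We choose $\delta$, and then $M_0$, so that $W_v(1)\le1/C_0$. The claim now follows from \eqref{doubling}.

\step{Step 2: Iteration.} Let $\bar M\ge M_0$ and $r_1\le r_*(R)$, and suppose that $M\le2C_0\bar M$ on $[r_1,R]$. Consider $r=r_1,r_1/2,\dots$ in turn. If $M(r)\ge\bar M$, Step~1 gives $M(\rho)\le(\rho/r)^\gamma M(r)$ on $[r/2,r]$. Otherwise \eqref{doubling} gives $M\le C_0\bar M$ on $[r/2,r]$. By induction,
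\[M(\rho)\le\max\{1,2(\rho/r_1)^\gamma\}\,C_0\bar M\qquad\text{for }\rho\le r_1 .\]
In particular $M\le C_0\bar M$ on $(0,2^{-1/\gamma}r_1]$.

On $[r_*(R_0),R_0]$ we have $M\le c_*$. We may therefore start with $R=R_0$ and $\bar M=2^iM_0$, for some $i$ independent of $x_0$. We then repeat the argument with $2^{-1/\gamma}r_1$ in place of $R$ and $\bar M/2$ in place of $\bar M$. After $i+1$ rounds we obtain $M\le C_0M_0$ on some interval $(0,R']$. This proves the first bound in \eqref{oscest}, and the second when $p>2$. The third follows from Lemma~\ref{lemG}(b) if $p\le2$, and from H\"older's inequality if $p>2$.

\step{Step 3: The energy for $p\le2$.} For any $p\ge1$, rescale with $b=m=G(r)$. For $1\le t\le R'/r$ we have $G_v(t)\le1$, and the bounds already proved give
\[\fint_{B_t}(1+\tilde a)|v|\le ct^s\big(1+G_v(t)^{p-1}\big)\le ct^s .\]
Moreover $1/c\le g_v\le h_4+c$ on $B_2$. Using \eqref{outer}, we find $R_1\le R'$ such that, for $r\le R_1$,
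\begin{equation}\label{standard}
\text{\eqref{H} and \eqref{structure} hold with $S=\Omega$, $\ell=1$ and a universal $L$.}
\end{equation}
Lemma~\ref{cacc} now gives $\int_{B_1}g_v^p=\int_{B_1}\tilde ag_v^2\le c\int_{B_1}\tilde a(h_4^2+1)\le c$.
\end{proof}

\section{Higher H\"older regularity at points of small oscillation}\label{sec4}
In this section $s<\alpha<\min\{2s,1\}$.

\begin{lem}\label{decay}
There are a universal $\eps\in(0,1)$ and a radius $R_2\le R_1$ with the following property. Let $x_0\in K$, $r\le R_2$ and $H\ge1$, and suppose that $\omega(\rho)\le H\rho^\alpha$ for $r\le\rho\le R_1$. Suppose also that either
\[Hr^{\alpha-s}\le\eps G(r),\qquad\text{or}\qquad|p-2|\le\eps\ \text{ and }\ Hr^{\alpha-s}\le c_1G(r).\]
Then $\omega(\rho)\le H\rho^\alpha$ for all $\rho\le R_1$.
\end{lem}
\begin{proof}
It suffices to show that $\omega(r)\le H(r/2)^\alpha$, since the hypotheses then hold at $r/2$. Suppose that this fails for every $\eps=1/j$. Then for each $j$ there is a problem, with exponent $p_j\le p_0$, that has counterexamples at arbitrarily small radii $r$.

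Rescale such a counterexample with $b=Hr^{\alpha-s}$ and $m=G(r)$. Lemma~\ref{lemG}(d) gives $G(r)\le c_*H$, so the right side of \eqref{outer}, with $R=R_1$, is at most $c_*r^{2s-\alpha}$. Choose $r=r_j$ so small that this quantity and $\varpi(jr_j)$ are at most $1/j$, and that $R_1/r_j\ge j$. Call the rescaled objects $v_j,\tilde a_j,k_j$, and put
\[\eps_j=b/m\le c_1,\qquad\hat g_j=\eps_jg_{v_j},\qquad\hat G_j(t)=G(r_jt)/G(r_j).\]
Then $\tilde a_j=\hat g_j^{\,p_j-2}$. We have $\omega_{v_j}(t)\le t^\alpha$ for $1\le t\le R_1/r_j$, and $\omega_{v_j}(1)>2^{-\alpha}$. Along a subsequence $p_j$ converges, and either $\eps_j\to0$ or $p_j\to2$.

\step{Step 1: Uniform bounds.} We claim that
\begin{equation}\label{tail}
\omega_{v_j}(t)\fint_{B_t}(1+\tilde a_j)\le ct^\alpha\qquad\text{for }1\le t\le R_1/r_j .
\end{equation}
By \eqref{oscest} it is enough to bound $\omega_{v_j}(t)\hat G_j(t)^{p_j-2}$. If $p_j\ge2$, use $\hat G_j(t)\le1$. If $p_j<2$, Lemma~\ref{lemG}(d) gives $1\le c\hat G_j(t)+c\eps_jt^{\alpha-s}$. So either $\hat G_j(t)\ge1/c$, and the claim holds, or $\eps_jt^{\alpha-s}\ge1/c$. In the latter case \eqref{oscest} gives
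\[\omega_{v_j}(t)\le c\eps_j^{-1}t^s\hat G_j(t)\le ct^\alpha\hat G_j(t),\]
and the claim follows from $\hat G_j(t)^{p_j-1}\le1$.

Fix $t\ge1$ and let $j$ be large. By \eqref{tail} and \eqref{outer}, condition \eqref{H} holds for $v_j$ with $S=\Omega$ and $\ell=t$, uniformly in $j$. Let $h_{j,t}$ be the function $h_t$ formed from $v_j$. Lemmas~\ref{lemG} and~\ref{cacc} and \eqref{oscest} give
\begin{equation}\label{bounds}
\hat g_j\ge1/C(t)\ \text{ on }B_t,\qquad\int_{B_t}\hat g_j^{\,p_j}+\int_{B_t}\tilde a_jh_{j,4t}^2\le C(t).
\end{equation}
Since $h_{j,4t}\le\tilde a_jh_{j,4t}^2+\tilde a_j^{-1}$ and $\tilde a_j^{-1}\le C(t)\hat g_j^{\,p_j}$, the functions $h_{j,4t}$ are bounded in $L^1(B_t)$. For $x\in B_t$ and $\tau\le1$,
\[\Big|v_j(x)-\fint_{B_\tau(x)}v_j\Big|\le c\tau^sh_{j,4t}(x).\]
For fixed $\tau$ the averages are uniformly Lipschitz in $x$. So a subsequence converges to some $v$, a.e.\ and in $L^1_{\loc}(\R^n)$. The limit has mean zero on $B_1$, and $|v(x)|\le(1+|x|)^\alpha$.

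\step{Step 2: The weight becomes constant.} If $p_j\to2$, then \eqref{bounds} shows that $\tilde a_j\to1$ locally in measure. Suppose instead that $\eps_j\to0$, and put
\[\Gamma_j^2=\eps_j^2\int_{\Omega\setminus B_1}|v_j(y)|^2k_j(0,y)\,dy.\]
For $x\in B_t$ and $\Lambda\ge4t$,
\[\hat g_j(x)^2=\eps_j^2h_{j,\Lambda}(x)^2+\eps_j^2\int_{\Omega\setminus B_\Lambda}|v_j(x)-v_j(y)|^2k_j(x,y)\,dy.\]
The first term tends to zero in measure, by Step~1. Replacing $v_j(x)$ by $0$ changes the square root of the second term by $O(\eps_j)$. Also $k_j(x,y)/k_j(0,y)=1+O(t/\Lambda)+o(1)$, uniformly for $|y|\ge\Lambda$. The annulus $B_\Lambda\setminus B_1$ contributes $o(1)$ to $\Gamma_j$. Therefore
\[\hat g_j=\Gamma_j\big(1+O(t/\Lambda)+o(1)\big)+o(1)\qquad\text{in measure on }B_t .\]
By \eqref{bounds}, a subsequence of $\Gamma_j$ tends to some $\Gamma\in(0,\infty)$. Since $\Lambda$ is arbitrary, $\hat g_j\to\Gamma$ locally in measure.

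By \eqref{bounds}, $\tilde a_j$ is bounded in $L^{p_0/(p_0-2)}_{\loc}$. In both cases, then, a subsequence of $\tilde a_j$ tends to a positive constant, a.e.\ and in $L^1_{\loc}$. We may also assume that the rescaled coefficients $A_j$ tend locally uniformly to a positive constant.

\step{Step 3: The limit equation.} Let $\varphi\in C_c^\infty(\R^n;\R^N)$ and let $\Lambda$ be large. On $B_\Lambda\times B_\Lambda$, the functions $(\tilde a_j(x)k_j)^{1/2}\D v_j$ are bounded in $L^2$ and converge a.e., so they converge weakly. The functions $(\tilde a_j(x)k_j)^{1/2}\D\varphi$ converge strongly in $L^2$. By \eqref{tail} and \eqref{outer}, the rest of the left side of \eqref{EL} is at most $C(\varphi)(\Lambda^{\alpha-2s}+1/j)$, and the right side tends to zero. Letting $j\to\infty$ and then $\Lambda\to\infty$, we get $(-\Delta)^sv=0$ in $\R^n$. Thus $v$ is affine. It grows sublinearly and has mean zero on $B_1$, so $v=0$.

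Finally, Lemma~\ref{lemG}(b) and \eqref{oscest} give $1/c\le\hat g_j\le c(1+h_{j,4})$ on $B_2$. So \eqref{structure} holds with $\ell=1$, uniformly in $j$. Lemma~\ref{DG} with $\delta=1/16$ gives $\omega_{v_j}(1)\le1/4$ for large $j$. This contradicts $\omega_{v_j}(1)>2^{-\alpha}$.
\end{proof}

\begin{lem}[Regularity criterion]\label{criterion}
There are a universal $\eps_1>0$ and a radius $R_3\le R_1$ with the following property. If $x_0\in K$ and $e(2r)\le\eps_1G(2r)$ for some $r\le R_3$, then $u$ is of class $C^\alpha$ near $x_0$.
\end{lem}
\begin{proof}
We apply the preceding results on a compact neighborhood of $K$ in $U$. Let $\theta\in(0,1/2)$. Rescale with $b=m=G(r)$, so that $\int_{B_2}|v|^2\le c\eps_1^2$. If $\eps_1$ is small in terms of $\theta$, then \eqref{standard} and Lemma~\ref{DG} with $\delta=\theta^\alpha$ give
\[\omega(x_0,r)\le4\theta^\alpha r^sG(x_0,r).\]
Let $x_1\in B_{\theta r}(x_0)$. We use this bound for $\theta r\le\rho\le r/2$, and \eqref{oscest} with center $x_1$ for $\rho\ge r/2$. We obtain
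\[\omega(x_1,\rho)\le H\rho^\alpha\quad\text{for }\theta r\le\rho\le R_1,\qquad H=c\,r^{s-\alpha}G(x_0,r),\]
with $c$ independent of $\theta$. If $R_3$ is small, then $H\ge1$. By Lemma~\ref{lemG}(a), $H(\theta r)^{\alpha-s}\le c\theta^{\alpha-s}G(x_1,\theta r)$. Fix $\theta$ with $c\theta^{\alpha-s}\le\eps$. Lemma~\ref{decay} gives $\omega(x_1,\rho)\le H\rho^\alpha$ for all $\rho\le R_1$ and all $x_1\in B_{\theta r}(x_0)$.
\end{proof}

\section{The size of the singular set by inner variations}\label{sec5}
Let $\alpha_0$ be the midpoint of $(s,\min\{2s,1\})$. Let $\Sigma$ be the set of points of $U$ that have no neighborhood where $u$ agrees a.e.\ with a $C^{\alpha_0}$ function. It is relatively closed. We use Lemma~\ref{criterion} with $\alpha=\alpha_0$. For $x_0\in\Sigma\cap K$ it gives
\begin{equation}\label{bad}
e(r)>\eps_1G(r)\qquad\text{for all }r\le R_3 .
\end{equation}
Lemma~\ref{lemG}(c) then gives $cG(2^{-j}r)^2\ge\sum_{i=0}^je(2^{-i}r)^2\ge j\eps_1^2G(r)^2$. So $G$ at least doubles each time the radius is halved a universal number of times. Hence, for $x_0\in\Sigma\cap K$ and $r\le R_3$,
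\begin{equation}\label{growth}
G(2^{-j}r)\ge c^{-1}\sqrt j\,G(r),\qquad\sum_{i\ge0,\ 2^ir\le R_3}G(2^ir)^p\le cG(r)^p .
\end{equation}
In particular $G(r)\to\infty$ as $r\to0$, uniformly on $\Sigma\cap K$.

Fix $x_0\in\Sigma\cap K$, $\theta\in(0,1/8]$ and $r\le R_3/16$. Take $\eta\in C_c^\infty(B_{4r};[0,1])$ with $\eta=1$ on $B_{3r}$ and $|\nabla\eta|\le2/r$. For $|z|<2\theta r$, the map $\Psi_z(x)=x+\eta(x)z$ is a diffeomorphism equal to the identity outside $B_{4r}$. Define
\[u_z=u\circ\Psi_z^{-1},\qquad Q_z=g_u^p+g_{u_z}^p-2g_{(u+u_z)/2}^p .\]
Then $u_z=u(\cdot-z)$ on $B_{2r}$, and $Q_z\ge0$ by convexity.

\begin{lem}[Upper bound]\label{upper}
There is $R_4=R_4(\theta)\le R_3/16$ such that, for $r\le R_4$ and $|z|<2\theta r$,
\[\int_\Omega Q_z\,dx\le c\,\theta^2r^nG(x_0,r)^p .\]
\end{lem}
\begin{proof}
Minimality with $\varphi=(u_z-u)/2$ gives
\[\frac1p\int_\Omega Q_z\le E(u_z)-E(u)+\|f\|_\infty|B_{4r}|\,\omega(4r).\]
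Add the same inequality for $-z$, and use $Q_{-z}\ge0$ and \eqref{oscest}. This yields
\begin{equation}\label{second}
\frac1p\int_\Omega Q_z\le E(u_z)+E(u_{-z})-2E(u)+c_*r^{n+s}G(r).
\end{equation}
For $|t|\le1$ let $\mathcal J_t=1+tz\cdot\nabla\eta$. A change of variables gives
\[pE(u_{tz})=\int_\Omega\Big(\int_\Omega|\D u|^2k(\Psi_{tz}x,\Psi_{tz}y)\mathcal J_t(y)\,dy\Big)^{p/2}\mathcal J_t(x)\,dx .\]
Let $\chi$ be the characteristic function of $\{(x,y):x\in B_{4r}\text{ or }y\in B_{4r}\}$, and put
\[P(x)=\int_\Omega|\D u|^2k\chi\,dy\le g(x)^2 .\]
Replacing $A(\Psi_{tz}x,\Psi_{tz}y)$ by $A(x,y)$ changes $E(u_{tz})$ by at most $c\varpi(r)\int aP$. After this replacement the inner integral is
\[I_t(x)=\int_\Omega|\D u|^2k\,q_t\,dy,\qquad q_t=\Big(\frac{|x-y|}{|\Psi_{tz}x-\Psi_{tz}y|}\Big)^{n+2s}\mathcal J_t(y).\]
Since $|z||\nabla\eta|\le4\theta\le1/2$, we have $1/c\le q_t\le c$ and $|\partial_t^iq_t|\le c\theta^i\chi$ for $i=1,2$. So $I_t$ is comparable to $g^2$, and $|\partial_t^iI_t|\le c\theta^iP$. It follows that $|\partial_t^2(I_t^{p/2}\mathcal J_t)|\le c\theta^2aP$. Therefore
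\[E(u_z)+E(u_{-z})-2E(u)\le c\big(\theta^2+\varpi(r)\big)\int_\Omega aP .\]

On $B_{8r}$ we use $aP\le g^p$. On $B_\rho\setminus B_{\rho/2}$, with $\rho=2^ir\in[16r,R_3]$, we use $P\le cr^n\rho^{-n-2s}\omega(\rho)^2$. Outside $B_{R_3/2}$ we use \eqref{integrable}. By \eqref{oscest} and \eqref{growth},
\[\int_\Omega aP\le cr^n\sum_{i\ge0,\ 2^ir\le R_3}G(2^ir)^p+c_*r^n\le cr^nG(r)^p+c_*r^n .\]
For small $r$ we have $c_*\le G(r)^p$, $\varpi(r)\le\theta^2$ and $c_*r^sG(r)\le\theta^2G(r)^p$. The lemma follows from \eqref{second}.
\end{proof}

\begin{lem}[Lower bound]\label{lower}
There is a universal $\theta_0\le1/8$ such that the following holds for $\theta\le\theta_0$. If $x_1\in\Sigma\cap K\cap B_r(x_0)$ and $\rho=\theta r$, then
\[\fint_{|z|<2\rho}\int_{B_\rho(x_1)}Q_z\,dx\,dz\ge c^{-1}\rho^nG(x_1,\rho)^p .\]
\end{lem}
\begin{proof}
In this proof balls, $\omega$, $e$ and $G$ have center $x_1$. Let $J$ be a universal integer to be chosen, and let $\theta_0=1/(2J+8)$. Then $u_z=u(\cdot-z)$ on $B'=B_{(2J+5)\rho}$.

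\step{Step 1: Convexity.} For $x\in B_\rho$ consider the vectors $\xi=u(x)-u(\cdot)$ and $\zeta=u_z(x)-u_z(\cdot)$ in the Hilbert space $L^2(\Omega,k(x,y)dy;\R^N)$. Their norms $g_u(x)$ and $g_{u_z}(x)$ are positive and finite for a.e.\ $(x,z)$. Put
\[m_z=\min\{\|\xi\|,\|\zeta\|\},\qquad d_z=m_z\Big\|\frac{\xi}{\|\xi\|}-\frac{\zeta}{\|\zeta\|}\Big\|\le2m_z .\]
Let $X=(\|\xi\|+\|\zeta\|)/2$ and $Y=\|\xi+\zeta\|/2$. Then $X^2-Y^2=\frac14\|\xi\|\|\zeta\|(d_z/m_z)^2$ and $\|\xi\|\|\zeta\|\ge Xm_z$. Hence
\begin{equation}\label{convex}
Q_z(x)\ge2(X^p-Y^p)\ge X^{p-2}(X^2-Y^2)\ge\tfrac14m_z^{p-2}d_z^2 .
\end{equation}

\step{Step 2: The distance $d_z$ controls differences of $u$.} Let $w=u-u(\cdot-z)$. Suppose first that $\|\xi\|\le\|\zeta\|$. Then $d_z=\|\xi-\tau\zeta\|$ with $\tau=\|\xi\|/\|\zeta\|\le1$. So $u-\tau u(\cdot-z)$ lies within $C(J)\rho^{n/2+s}d_z$ of a constant in $L^2(B')$. Taking a difference with step $z$, we get
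\[\|w-\tau w(\cdot-z)\|_{L^2(B_{(2J+3)\rho})}\le C(J)\rho^{n/2+s}d_z .\]
If $\|\xi\|>\|\zeta\|$, the same argument applies to $u(\cdot-z)-\tau u$ with $\tau=\|\zeta\|/\|\xi\|$. It gives the same bound for $w-\tau w(\cdot+z)$. Iterating and summing, we find in both cases, with the appropriate sign,
\[\Big\|Jw-\sum_{i=0}^{J-1}\tau^iw(\cdot\mp iz)\Big\|_{L^2(B_\rho)}\le C(J)\rho^{n/2+s}d_z .\]
By Abel summation, the sum is a convex combination of the partial sums $\sum_{i<l}w(\cdot\mp iz)$, $1\le l\le J$. Each of these telescopes to a difference of two values of $u$ in $B_{(2J+1)\rho}$. By \eqref{oscest}, the sum is therefore at most $c(J\rho)^sG(\rho)$. Consequently
\[\rho^{-s}\Big(\fint_{B_\rho}|u-u(\cdot-z)|^2\Big)^{1/2}\le cJ^{s-1}G(\rho)+C(J)\,d_z(x).\]
We square this and average over $|z|<2\rho$. The left side becomes at least $2^{-n}e(\rho)^2$, which exceeds $2^{-n}\eps_1^2G(\rho)^2$ by \eqref{bad}. Fixing $J$ large, we obtain
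\begin{equation}\label{dz}
G(\rho)^2\le c\fint_{|z|<2\rho}d_z(x)^2\,dz\qquad\text{for a.e.\ }x\in B_\rho .
\end{equation}

\step{Step 3: Conclusion.} If $p\ge2$, \eqref{convex} gives $d_z^p\le cQ_z$, and the lemma follows from \eqref{dz} and Jensen's inequality. If $p<2$, \eqref{convex} gives $d_z^2\le4g^{2-p}Q_z$. By \eqref{oscest}, $g\le cG(\rho)$ on at least half of $B_\rho$. We integrate \eqref{dz} over that set.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
At a point of $U\setminus\Sigma$ we have $e(r)\to0$, while $G(r)\ge1/c_*$. So Lemma~\ref{criterion} applies with every $\alpha\in(s,\min\{2s,1\})$. This proves the H\"older regularity on $U\setminus\Sigma$.

Let $\theta=2^{-j}\le\theta_0$, $x_0\in\Sigma\cap K$ and $r\le R_4(\theta)$. Choose a maximal family of points $x_1,\dots,x_{\mathcal N}$ in $\Sigma\cap K\cap B_r(x_0)$ with mutual distances at least $2\theta r$. The balls $B_{\theta r}(x_i)$ are disjoint, and the balls $B_{2\theta r}(x_i)$ cover $\Sigma\cap K\cap B_r(x_0)$. By \eqref{growth} and Lemma~\ref{lemG}(a), $G(x_i,\theta r)\ge c^{-1}\sqrt j\,G(x_0,r)$. Lemmas~\ref{upper} and~\ref{lower} now give
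\[\mathcal N(\theta r)^nj^{p/2}G(x_0,r)^p\le c\fint_{|z|<2\theta r}\int_\Omega Q_z\,dx\,dz\le c\,\theta^2r^nG(x_0,r)^p .\]
We fix a universal $j$ so large that
\begin{equation}\label{count}
\mathcal N\le\tfrac12(2\theta)^{2-n}.
\end{equation}

If $n\le2$, this contradicts $\mathcal N\ge1$. So $\Sigma\cap K=\emptyset$, which proves (1).

If $n\ge3$, define $\kappa\in(0,1)$ by $(2\theta)^\kappa=1/2$. Iterating \eqref{count}, we cover $\Sigma\cap K$ by at most $c_*(2\theta)^{-i(n-2-\kappa)}$ balls of radius $(2\theta)^iR_4$, for every $i$. Exhausting $U$ by compact sets proves (2).

For (3), let $\eps_0$ be the number $\eps$ of Lemma~\ref{decay} for $\alpha=\alpha_0$ and $p_0=3$. Fix a small $r\le R_2$ and put $H=c_1r^{s-\alpha_0}G(x_0,r)$, so that $1\le H\le c_*$. By \eqref{oscest}, the second alternative of Lemma~\ref{decay} holds at every $x_0\in K$. Hence $u$ is of class $C^{\alpha_0}$ in the interior of $K$.
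\qed

\section{Schauder regularity on the regular set}\label{sec6}
In this section $A\equiv1$ and $\alpha=\alpha_0$, and constants may depend on $u$ and $f$. Let $\Delta_j$, $j\ge0$, be the Littlewood--Paley blocks. For $j\ge1$ we have $\Delta_jw=\psi_j*w$, where $\psi_j=2^{jn}\psi(2^j\cdot)$ and $\psi$ is a Schwartz function with Fourier support in an annulus. Recall that $w\in\Z^\beta(\R^n)$ means $\|\Delta_jw\|_\infty\le C2^{-j\beta}$ for all $j$; see \cite{BCD}. For noninteger $\beta>0$ this characterizes H\"older regularity also for functions with values in a Hilbert space. We write $\delta_zw=w(\cdot+z)-w$.

\begin{lem}\label{boot}
Let $u$ be of class $\Z^\beta$ near $x_0\in U$, where $\beta\ge\alpha$ and $\sigma=\beta-s$ is not an integer. Then $a$ is of class $\Z^\sigma$ near $x_0$. Suppose that $f$ is of class $\Z^\vartheta$ near $x_0$ with $\vartheta>0$, or set $\vartheta=0$. Then $u$ is of class $\Z^{\min\{\beta+\alpha-s,\,2s+\vartheta\}}$ near $x_0$.
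\end{lem}
\begin{proof}
\textbf{Step 1: Localization.} Take a compactly supported $\hat u\in\Z^\beta(\R^n)$ that equals $u$ on a ball $B\Subset U$ centered at $x_0$. We have
\[\|\Delta_j\delta_z\hat u\|_\infty\le C2^{-j\beta}\min\{1,2^j|z|\}.\]
Hence the map $x\mapsto(\delta_z\hat u(x))_z$, with values in $L^2(|z|^{-n-2s}dz)$, has blocks bounded by $C2^{-j\sigma}$. So this map and its squared norm are of class $\Z^\sigma$. In $B$, the squared norm differs from $g^2$ by an integral over $y\notin B$, which is a polynomial in $u(x)$ with smooth coefficients. As $g$ is bounded below on $B$, we conclude that $a\in\Z^\sigma_{\loc}(B)$.

Take $\hat a\in\Z^\sigma(\R^n)$ equal to $a$ on a concentric ball $B'\Subset B$. For $\varphi\in C_c^\infty(B')$, equation \eqref{EL} becomes
\begin{equation}\label{global}
\int_{\R^n}\int_{\R^n}\hat a(y)\,\delta_z\hat u(y)\cdot\delta_z\varphi(y)\,dy\,\frac{dz}{|z|^{n+2s}}=\int(f+f_1)\cdot\varphi ,
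\end{equation}
where
\[f_1(x)=\int_{\R^n\setminus B'}\frac{(a(x)+\hat a(y))(u(x)-\hat u(y))-1_\Omega(y)(a(x)+a(y))(u(x)-u(y))}{|x-y|^{n+2s}}\,dy .\]
By \eqref{integrable}, $f_1$ is a polynomial in $a(x)$ and $u(x)$ with smooth coefficients. So $f_1\in\Z^\sigma_{\loc}(B')$.

Let $\eta\in C_c^\infty(B')$ equal $1$ near the closure of a smaller ball $B''$ centered at $x_0$, and let $x\in B''$. We test each component of \eqref{global} with $\eta\,\psi_j(x-\cdot)$. Since $\hat u\in W^{s,2}(\R^n)$, dropping $\eta$ on the left costs $O(2^{-jm})$ for every $m$. Thus
\begin{equation}\label{tested}
\int_{\R^n}\frac{I(z)\,dz}{|z|^{n+2s}}=O\big(2^{-j\min\{\vartheta,\sigma\}}\big),
\end{equation}
where
\[I(z)=\int\hat a(y)\,\delta_z\hat u(y)\big(\psi_j(x-z-y)-\psi_j(x-y)\big)\,dy .\]

\step{Step 2: Freezing the weight.} Let $I_0(z)$ be $I(z)$ with $\hat a(y)$ replaced by $a(x)$. The integral of $I_0$ against $|z|^{-n-2s}$ is a positive constant times $a(x)\Delta_j(-\Delta)^s\hat u(x)$.

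Let $\chi$ range over a bounded set of Schwartz functions whose moments all vanish, and let $\chi_j=2^{jn}\chi(2^j\cdot)$. We claim that, for every $x'\in\R^n$,
\begin{equation}\label{comm}
\Big|\int(\hat a(y)-\hat a(x'))\,\delta_z\hat u(y)\,\chi_j(x'-y)\,dy\Big|\le C2^{-j\sigma}|z|^\alpha .
\end{equation}
If $\sigma<1$, this follows from $|\delta_z\hat u|\le C|z|^\alpha$. If $\sigma>1$, then $\|\delta_z\hat u\|_{\Z^{\sigma-1}}\le C|z|^\alpha$, and we expand $\hat a$ at $x'$ to order $\lfloor\sigma\rfloor$. The remainder contributes $C2^{-j\sigma}|z|^\alpha$. Each monomial of positive degree gives a factor at most $2^{-j}$ and a new kernel with vanishing moments. That kernel contributes $C2^{-j(\sigma-1)}\|\delta_z\hat u\|_{\Z^{\sigma-1}}$. This proves \eqref{comm}.

If $|z|\le2^{-j}$, then $\psi_j(\cdot-z)-\psi_j=2^j|z|\chi_j$ for such a $\chi$. So
\[|I-I_0|\le C2^{-j\sigma}|z|^\alpha\,2^j|z| .\]
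If $|z|>2^{-j}$, we apply \eqref{comm} with $x'=x$ and with $x'=x-z$. Since $\alpha-s\le\min\{\sigma,1\}$, the additional error is
\[|\hat a(x-z)-\hat a(x)|\,\|\Delta_j\delta_z\hat u\|_\infty\le C|z|^{\alpha-s}2^{-j\beta}\le C2^{-j\sigma}|z|^\alpha .\]
So $|I-I_0|\le C2^{-j\sigma}|z|^\alpha$ in this range. As $\alpha<2s<1+\alpha$, integration gives
\[\int|I-I_0|\,|z|^{-n-2s}dz\le C2^{-j(\sigma+\alpha-2s)} .\]
The weight $a$ is bounded below on $B''$. Together with \eqref{tested}, this yields
\[|\Delta_j(-\Delta)^s\hat u|\le C2^{-j\tau}\quad\text{on }B'',\qquad\tau=\min\{\vartheta,\sigma+\alpha-2s\}.\]

For each multi-index $m$ we can write $\partial^m\Delta_j\hat u=2^{j(|m|-2s)}\chi_j*\Delta_j(-\Delta)^s\hat u$ with a Schwartz function $\chi$. Also $\|\Delta_j(-\Delta)^s\hat u\|_{L^\infty(\R^n)}\le C2^{2sj}$. Hence $|\partial^m\Delta_j\hat u|\le C_m2^{j(|m|-2s-\tau)}$ on any ball compactly contained in $B''$. This shows that $u$ is of class $\Z^{2s+\tau}$ near $x_0$.
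\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
Near a point of $U\setminus\Sigma$, start from $\beta=\alpha$ and apply Lemma~\ref{boot} repeatedly. Lower $\beta$ slightly whenever $\beta-s$ is an integer. Each step gains at least $(\alpha-s)/2$, so the exponent $2s+\vartheta$ is reached after finitely many steps.
\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor} and Remark \ref{rmk1}.}
The functional is strictly convex and coercive on $L^2$, and it is lower semicontinuous by Fatou's lemma. So it has a unique minimizer $u$. Projecting the values of $u$ onto the ball of radius $\|u_0\|_\infty$ increases neither term, so $u$ is bounded. For $0<t<1$ and bounded $\varphi$, convexity and minimality give
\[E(u+\varphi)-E(u)\ge\frac{E(u+t\varphi)-E(u)}{t}\ge\mu\int(u_0-u)\cdot\varphi-\frac{\mu t}{2}\int|\varphi|^2 .\]
Letting $t\to0$, we see that $u$ is a minimizer in $\Omega$ with force $f=\mu(u_0-u)$. Theorem~\ref{thm1}(1) and repeated use of Theorem~\ref{thm2} prove the corollary.

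Suppose that $u$ is nonconstant and of class $\Z^\beta$ near $x_0$, with $\beta>2s$. By Lemma~\ref{boot}, both $a$ and $u$ are H\"older continuous near $x_0$ with an exponent above $s$. There, \eqref{EL} reads
\[f(x)=2a(x)\,\mathrm{p.v.}\!\int_\Omega\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy+\int_\Omega\frac{(a(y)-a(x))(u(x)-u(y))}{|x-y|^{n+2s}}\,dy .\]
Both terms are continuous. Hence $u_0=u+f/\mu$ agrees a.e.\ with a continuous function near $x_0$.

If $u$ is constant on a ball $B$, then for $x\in B$ these integrals, and the one defining $g(x)^2$, extend only over $\Omega\setminus B$. By \eqref{integrable} and the positivity of $g$, the functions $a$ and $f$, and therefore $u_0$, are real analytic in $B$.
\qed

\end{document}
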